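\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ph}{{\varphi}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\CD}{\mathrm{CD}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[Curvature and stochastic completeness of graphs]{Bakry--\'Emery curvature and stochastic completeness of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the heat semigroup on weighted graphs under Bakry--\'Emery curvature conditions. We prove a local Laplacian comparison theorem with universal constants. From it we deduce that the curvature test of Varopoulos and Hsu for stochastic completeness and the Feller property holds on all complete weighted graphs. We also remove the assumption on the measure from a theorem of Hua and Lin. Finally, we show that the test is optimal and that completeness cannot be omitted.
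\end{abstract}
\maketitle

\section*{Introduction}
Lower curvature bounds are among the oldest criteria for conservation of heat. Yau \cite{Yau} proved that a complete Riemannian manifold with Ricci curvature bounded below is stochastically complete, and Bakry \cite{Bak} extended this to weighted manifolds. The optimal form of Yau's theorem is due to Varopoulos \cite{Var} and Hsu \cite{Hsu} (see Ichihara \cite{Ich} as well). It suffices that the Ricci curvature on the ball of radius $r$ is at least $-K(r)$, where
$$\int^\infty \frac{dr}{\sqrt{K(r)}}=\infty .$$
Hsu showed that the same condition gives the Feller property. The curvature dimension condition $\CD(-K,N)$ of Bakry and \'Emery \cite{BE} makes sense on graphs \cite{LY}, so one may ask whether these theorems hold there. The present paper answers this question. Working with the general weighted graphs of Keller and Lenz \cite{KL}, we
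\begin{itemize}
\item prove the test of Varopoulos and Hsu (Theorem~\ref{test}),
\item establish a local Laplacian comparison theorem (Theorem~\ref{comparison}),
\item prove Bakry's theorem for arbitrary measures (Theorem~\ref{infinite}),
\item show that neither the integral condition nor completeness can be dispensed with (Theorem~\ref{sharp}, Theorem~\ref{incomplete}).
\end{itemize}

\smallskip

We first describe what was known (see \cite{Woj2} for a survey). The closest result is due to Hua and Lin \cite{HL}. They prove stochastic completeness of complete, locally finite graphs satisfying $\CD(-K,\infty)$ with a constant $K$, provided that the measure of the vertices is bounded away from zero. Keller and M\"unch \cite{KM} obtain the underlying gradient estimates under an ellipticity condition on the weights. Hua and M\"unch \cite{HM} allow quadratic decay of the curvature, but only for birth-death chains. For Ollivier curvature, which is a different notion, a Laplacian comparison and an optimal criterion were found by M\"unch and Wojciechowski \cite{MW}. The Feller property of graphs is studied in \cite{Woj1}. To our knowledge, Theorem~\ref{test} is the first result which gives the optimal decay of Bakry--\'Emery curvature on general graphs. It requires no lower bound on the measure or the edge weights, no bound on the jump size and no local finiteness. It also allows the dimension to grow.

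\smallskip

On manifolds one can argue by volume comparison or by Laplacian comparison. The volume test is available on graphs \cite{Fol,HKS,GHHS}, but on a general weighted graph a negative lower curvature bound does not restrict the volume growth at all. The usual proof of Laplacian comparison rests on geodesics and the chain rule, and both are missing on graphs. This is a known obstacle, for example in the work on Li--Yau inequalities \cite{BHL}. Under a global curvature bound one can instead regularize a distance function by the heat semigroup, as in \cite{MN} (see \cite{LMP} for the relevant estimate on graphs). This does not apply to curvature unbounded below, since the semigroup sees the whole graph at once.

\smallskip

Theorem~\ref{comparison} provides a regularization which uses the curvature on a prescribed finite set only. To apply it, we use the fact from \cite{KL} that loss of heat is decided by sub- and supersolutions of the resolvent equation, which can be compared on finite sets. The regularization itself is reminiscent of the result in \cite{KL} that sufficiently strong killing keeps heat away from the boundary. We add an absorption term to the resolvent equation, which makes the solution vanish wherever we have no information on the curvature. To see that it does vanish there, we need the very functions we are trying to construct. The circle is broken by the dimension term, which turns barriers with a large constant into barriers with half that constant.

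Some further ingredients have classical models. Cut-off functions with bounded Laplacian are a standard tool on manifolds \cite{CC,BS}, and obstacle problems were used to produce them on metric measure spaces in \cite{GM}. Adding a multiple of the squared gradient to a solution is the device of Weinberger's $P$-function \cite{Wei}.

\smallskip

Section~\ref{Framework} contains the definitions and the statements, and Section~\ref{Basic} collects the known facts we use. The equation with absorption is solved in Section~\ref{Absorption}. This leads to the comparison theorem in Section~\ref{Comparison} and to the curvature test in Section~\ref{Test}. Section~\ref{Infinite} treats infinite dimension by a separate argument. The counterexamples are given in Section~\ref{Examples}.

\section{Framework and results}\label{Framework}
A weighted graph $(V,b,m)$ consists of a countable set $V$, a measure $m:V\to(0,\infty)$ and a symmetric function $b:V\times V\to[0,\infty)$ which vanishes on the diagonal and satisfies $\sum_y b(x,y)<\infty$ for all $x$. We set
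$$q(x,y):=\frac{b(x,y)}{m(x)},\qquad \Deg(x):=\sum_{y\in V}q(x,y).$$
All functions are real valued. We write $C_c(V)$ for the finitely supported functions, $C_0(V)$ for their closure in the supremum norm, $\delta_x$ for the characteristic function of $\{x\}$ and $t_+:=\max\{t,0\}$. The norm of $\ell^2(V,m)$ is denoted by $\|\cdot\|$. A function $f:V\to[0,\infty)$ is called proper if $\{f\le R\}$ is finite for every $R$.

With $\nabla_{xy}f:=f(y)-f(x)$ we define
$$\Delta f(x):=\sum_{y\in V}q(x,y)\nabla_{xy}f,\qquad
\Gamma(f,g)(x):=\frac12\sum_{y\in V}q(x,y)\,\nabla_{xy}f\,\nabla_{xy}g$$
and $Q(f,g):=\sum_x\Gamma(f,g)(x)m(x)$, whenever the sums converge absolutely. The function $\Gamma(f):=\Gamma(f,f)$ is defined for all $f$ if we allow the value $\infty$. Where it is finite, $\Delta f$ is defined by the Cauchy--Schwarz inequality.

Let $L$ be the non-negative selfadjoint operator on $\ell^2(V,m)$ associated to the closure of $Q$ on $C_c(V)$. It is a restriction of $-\Delta$, and its semigroup and resolvent extend to bounded functions \cite{KL}. The graph is called \emph{stochastically complete} if $e^{-tL}1=1$ for all $t\ge0$. It has the \emph{Feller property} if $e^{-tL}C_c(V)\subseteq C_0(V)$ for all $t\geq0$.

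\begin{definition}
A radius function is a proper function $\rho:V\to[0,\infty)$ with $\Gamma(\rho)\le1$. A weighted graph is called complete if it admits a radius function.
\end{definition}

\noindent\textbf{Remark.} The distance from a fixed vertex in an intrinsic metric with finite balls is a radius function. In \cite{HL} completeness means that there are $\eta_k\in C_c(V)$ increasing to $1$ with $\Gamma(\eta_k)\le1/k$. In that case the sum of the functions $1-\eta_k$ along a sufficiently sparse subsequence is a radius function. The converse follows from \eqref{eta} below. So the two notions agree.

\medskip

To define curvature we assume throughout that
\begin{itemize}
\item[$(B)$] $\sup_{y\in V}q(y,x)<\infty$ for every $x\in V$.
\end{itemize}
This is automatic for locally finite graphs and for complete graphs (Lemma~\ref{automatic}). By $(B)$, the functions $\Delta f$ and $\Gamma(f)$ are bounded for $f\in C_c(V)$. Hence we can set
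$$\Gamma_2(f):=\frac12\Delta\Gamma(f)-\Gamma(f,\Delta f).$$

\begin{definition}
Let $K\ge0$ and $N\in[1,\infty]$. The graph satisfies $\CD(-K,N)$ at $x\in V$ if
$$\Gamma_2(f)(x)\ge\frac1N(\Delta f(x))^2-K\,\Gamma(f)(x)\quad\mbox{for all }f\in C_c(V).$$
\end{definition}

On locally finite graphs this is the usual condition. Our main result is the following.

\begin{theorem}\label{test} (Curvature test)
Let $(V,b,m)$ be a weighted graph with radius function $\rho$. Let $K:[0,\infty)\to[0,\infty)$ and $N:[0,\infty)\to[1,\infty)$ be non-decreasing. Assume that $\CD(-K(\rho(x)),N(\rho(x)))$ holds at every $x\in V$ and that
\begin{equation}\label{integral}
\int_1^\infty\frac{dr}{\sqrt{N(r)K(r)}+N(r)/r}=\infty .
\end{equation}
Then the following statements hold.
\begin{itemize}
\item[(a)] There is a proper $F:V\to[0,\infty)$ with $\Gamma(F)\le1$ and $|\Delta F|\le1$.
\item[(b)] The graph is stochastically complete.
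\item[(c)] The graph has the Feller property.
\end{itemize}
\end{theorem}

\noindent\textbf{Remark.} (a) For constant $N$ and $K\ge1$, condition \eqref{integral} is exactly the condition $\int^\infty K(r)^{-1/2}dr=\infty$ of Varopoulos and Hsu. It admits $K(r)=C(1+r)^2\log^2(2+r)$.

(b) The assumptions give no control of the volume. Take $V=\NN_0$ with arbitrary positive weights on the edges $\{j,j+1\}$, and choose $m$ such that $\Deg\equiv1$. Then $\rho(j)=j$ is a radius function and $\CD(-1,2)$ holds everywhere by Lemma~\ref{identity}. However, $m(\{\rho\le r\})$ may grow arbitrarily fast.

\medskip

The theorem is derived from a local statement, which does not require completeness.

\begin{theorem}\label{comparison} (Laplacian comparison)
Let $K\ge0$ and $1\le N<\infty$. Let $d\in C_c(V)$ satisfy $d\ge0$ and $\Gamma(d)\le1$ on $V$, and assume $\CD(-K,N)$ at every vertex of $\{d>0\}$. Then for every $r>0$ there is a function $u$ such that, on all of $V$,
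$$(d-r)_+\le u\le d,\qquad \Gamma(u)\le2,\qquad |\Delta u|\le1600\,\max\Big\{\frac Nr,\sqrt{NK}\Big\}.$$
\end{theorem}

\noindent\textbf{Remark.} (a) On an $N$-dimensional manifold with Ricci curvature at least $-K$, the Laplacian of the distance from a point is at most $(N-1)/r+\sqrt{(N-1)K}$ at distance $r$. For $d=(R-\rho)_+$ the theorem gives a two-sided bound of this form for the function $R-u$, which differs from $\min\{\rho,R\}$ by at most $r$. We have not tried to optimize the constant.

(b) The symmetry of $b$ is not used in the proofs of Theorem~\ref{comparison} and Theorem~\ref{test}~(a). These two statements therefore hold for non-reversible rates $q$ as well.

\medskip

Our next result removes the assumptions of local finiteness and $\inf m>0$ from the theorem of Hua and Lin. In infinite dimension we treat constant curvature bounds only.

\begin{theorem}\label{infinite}
A complete weighted graph which satisfies $\CD(-K,\infty)$ at every vertex, for some constant $K\ge0$, is stochastically complete.
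\end{theorem}

We finally turn to the necessity of the assumptions. As $\CD(-K,2)$ implies $\CD(-K,N)$ for $N\ge2$, the next theorem shows that \eqref{integral} is optimal for every constant $N\ge2$.

\begin{theorem}\label{sharp}
Let $K:[0,\infty)\to[1,\infty)$ be non-decreasing with $\int_0^\infty K(r)^{-1/2}dr<\infty$. Then there are two connected, locally finite weighted graphs, each with a radius function $\rho$ such that $\CD(-K(\rho(x)),2)$ holds at every vertex $x$, of which the first is not stochastically complete and the second does not have the Feller property.
\end{theorem}

For Ollivier curvature, a uniform lower bound gives stochastic completeness of a locally finite graph without any completeness assumption \cite{MW}. This is not so for Bakry--\'Emery curvature.

\begin{theorem}\label{incomplete}
There are $N<\infty$ and a connected weighted graph, in which every vertex has four neighbors, which satisfies $\CD(0,N)$ at every vertex and is not stochastically complete.
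\end{theorem}

\section{Laplacians and curvature on graphs -- basic facts}\label{Basic}
In this section we gather the tools needed later. The first is immediate from the definition of $\Delta$ and will often be used without mention.

\begin{lemma}\label{touch}
Let $\Delta f(x)$ and $\Delta g(x)$ be defined. If $f-g$ attains its maximum over $V$ at $x$, then $\Delta f(x)\le\Delta g(x)$. In particular, this holds if $f\le g$ and $f(x)=g(x)$.
\end{lemma}

\begin{lemma}\label{automatic}
On a complete weighted graph, $q(\cdot,x)\in C_0(V)$ for every $x$. In particular, $(B)$ holds and $\Gamma(\ph)\in C_0(V)$ for all $\ph\in C_c(V)$.
\end{lemma}
\begin{proof}
A radius function satisfies $q(y,x)(\rho(y)-\rho(x))^2\le2$ and is proper. This gives the first claim. Outside the support of $\ph$ we have $\Gamma(\ph)=\frac12\sum_xq(\cdot,x)\ph(x)^2$.
\end{proof}

We quote the following from Keller and Lenz.

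\begin{prop}\label{facts} Let $\alpha>0$.
\begin{itemize}
\item[(a)] The function $w_\alpha:=1-\alpha(L+\alpha)^{-1}1$ satisfies $0\le w_\alpha\le1$ and $\Delta w_\alpha=\alpha w_\alpha$. It is the largest function $l$ with $0\le l\le1$ and $\Delta l\ge\alpha l$. The graph is stochastically complete if and only if $w_\alpha=0$.
\item[(b)] The resolvent is given by a non-negative kernel, which is strictly positive if the graph is connected. For bounded $f\ge0$, the function $g=(L+\alpha)^{-1}f=\int_0^\infty e^{-\alpha t}e^{-tL}f\,dt$ solves $(\alpha-\Delta)g=f$. It is the smallest $l\ge0$ with $(\alpha-\Delta)l\ge f$.
\item[(c)] The space $C_c(V)$ is contained in the domain of $L$. For $v\in\ell^2(V,m)$ the function $\Delta v$ is defined, and $\sum v\,(\Delta\ph)\,m=\sum\ph\,(\Delta v)\,m$ for all $\ph\in C_c(V)$.
\end{itemize}
\end{prop}

Part (a) is \cite[Theorem 1]{KL}. For (b) see Sections 2 and 6 of \cite{KL}, in particular Theorem 11. Part (c) is proved in \cite[Theorem 6 and Proposition 3.3]{KL} under the assumption $\sum_yb(x,y)^2/m(y)<\infty$ for all $x$. This sum equals $\sum_yb(x,y)q(y,x)$, which is finite by $(B)$.

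\smallskip

The following computation goes back to Lin and Yau \cite{LY}. It is needed for the examples only.

\begin{lemma}\label{identity}
On a locally finite graph we have
\begin{align*}
4\Gamma_2(f)(x)={}&\sum_{y,z}q(x,y)q(y,z)\big(f(x)-2f(y)+f(z)\big)^2\\
&-\sum_yq(x,y)\big(\Deg(x)+\Deg(y)\big)(\nabla_{xy}f)^2+2(\Delta f(x))^2 .
\end{align*}
In particular, $\CD(-K,2)$ holds at $x$ if $\Deg\le K$ at $x$ and at all its neighbors.
\end{lemma}
\begin{proof}
By definition,
\begin{align*}
2\Delta\Gamma(f)(x)&=\sum_{y,z}q(x,y)q(y,z)(\nabla_{yz}f)^2-\Deg(x)\sum_yq(x,y)(\nabla_{xy}f)^2,\\
4\Gamma(f,\Delta f)(x)&=2\sum_{y,z}q(x,y)q(y,z)\nabla_{xy}f\,\nabla_{yz}f-2(\Delta f(x))^2 .
\end{align*}
Subtracting and completing the square gives the identity. Dropping its first sum gives the last statement.
\end{proof}

\section{A resolvent equation with absorption}\label{Absorption}
In this section and in the proof of Theorem~\ref{comparison} we fix $K$, $N$ and $d$ as in that theorem. We set
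$$\Omega:=\{d>0\},\qquad d_a:=(d-a)_+\quad(a\ge0).$$
The set $\Omega$ is finite. Each $d_a$ vanishes outside $\Omega$ and satisfies $\Gamma(d_a)\le1$. Moreover, $d_{a+s}=(d_a-s)_+$ for $s\geq 0$.

\begin{definition}
Let $a,A\ge0$ and $s>0$. A pair of barriers of type $(a,s,A)$ consists of functions $\psi^+$ and $\psi^-$ such that, on all of $V$,
$$d_{a+s}\le\psi^\pm\le d_a,\qquad \Delta\psi^+\le A,\qquad\Delta\psi^-\ge-A .$$
\end{definition}

Nothing is assumed about the gradients of the barriers. The next proposition produces a gradient bound from their existence.

\begin{prop}\label{absorb}
Let $\lambda>0$ with $\lambda\ge4K$, and assume that there is a pair of barriers of type $(a,s,\lambda s)$. Then there is a function $u$ with
$$d_{a+4s}\le u\le d_a,\qquad|\Delta u|\le2\lambda s,\qquad\Gamma(u)\le2\qquad\mbox{on }V$$
and
\begin{equation}\label{bochner}
\Delta\Gamma(u)\ge\frac2N(\Delta u)^2-\lambda\qquad\mbox{on }\Omega .
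\end{equation}
\end{prop}
\begin{proof}
Write $f:=d_a$ and let $\psi^\pm$ be the barriers, so that $f-s\le\psi^\pm\le f$.

\smallskip

\textit{Step 1: Construction of $u$.} For bounded $v$ define
$$Tv(x):=\frac{1}{\Deg(x)+\lambda}\Big(\sum_yq(x,y)v(y)+\lambda(f(x)-2s)\Big)_+ .$$
The map $T$ preserves order and $T0\ge0$. We have $\psi^+\ge0$ and
$$\lambda(\psi^+-f+2s)-\Delta\psi^+\ge\lambda s-\lambda s=0,$$
which gives $T\psi^+\le\psi^+$. Hence the iterates $T^k0$ increase to a fixed point $u$ of $T$ with $0\le u\le\psi^+\le f$. In particular, $u\in C_c(V)$. The equation $u=Tu$ says that the bounded function $\mu:=\lambda(u-f+2s)-\Delta u$ satisfies
\begin{equation}\label{complement}
\mu\ge0\quad\mbox{and}\quad\mu u=0\qquad\mbox{on all of }V .
\end{equation}

\textit{Step 2: Bounds for $u$ and $\Delta u$.} Suppose that $\psi^--u$ exceeds $3s$ somewhere. Being finitely supported, it then attains a maximum larger than $3s$ at some $x$. At this vertex,
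$$-\lambda s\le\Delta\psi^-\le\Delta u\le\lambda(u-f+2s)\le\lambda(u-\psi^-+2s)<-\lambda s,$$
which is absurd. Thus $u\ge\psi^--3s\ge f-4s$. As $u\geq 0$, we obtain $u\ge d_{a+4s}$. We also obtain $|u-f+2s|\le2s$. Where $u>0$, this gives $|\Delta u|\le2\lambda s$ because $\mu=0$. Where $u=0$, we have $0\le\Delta u\le\lambda(u-f+2s)\le2\lambda s$.

\smallskip

\textit{Step 3: The gradient.} By \eqref{complement},
$$\nabla_{xy}u\,\nabla_{xy}\mu=-u(x)\mu(y)-u(y)\mu(x)\le0$$
for all $x,y\in V$. So $\Gamma(u,\mu)\le0$, and therefore
$$2\Gamma(u,\Delta u)\ge2\lambda\big(\Gamma(u)-\Gamma(u,f)\big)\ge\lambda\big(\Gamma(u)-\Gamma(f)\big)\ge\lambda\Gamma(u)-\lambda .$$
On $\Omega$, the curvature condition and $\lambda\ge4K$ now give
\begin{equation}\label{bochner2}
\Delta\Gamma(u)=2\Gamma_2(u)+2\Gamma(u,\Delta u)\ge\frac2N(\Delta u)^2+\frac\lambda2\Gamma(u)-\lambda .
\end{equation}
This implies \eqref{bochner}. For $x\notin\Omega$ we have $u(x)=f(x)=0$, and $0\le u\le f$ yields $\Gamma(u)(x)\le\Gamma(f)(x)\le1$. If $\Gamma(u)$ exceeded $2$ somewhere, it would therefore attain its maximum over $V$ at a point of the finite set $\Omega$. There $\Delta\Gamma(u)\le0$, contradicting \eqref{bochner2}.
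\end{proof}

\noindent\textbf{Remark.} The constant $2\lambda s$ in the equation for $u$ is the absorption. Step 3 needs $\mu\ge0$ at the vertices outside $\Omega$ as well. For the ordinary resolvent with Dirichlet conditions the corresponding term has the wrong sign.

\section{Laplacian comparison and cut-off functions}\label{Comparison}
In this section we prove Theorem~\ref{comparison}. Call $B\ge0$ \emph{admissible} if there is a pair of barriers of type $(a,r,B/r)$ for every $a\ge0$ and every $r>0$ with $Kr^2\le N$. Any number larger than an admissible one is admissible.

\begin{lemma}\label{start}
There is an admissible number.
\end{lemma}
\begin{proof}
Let $D:=\max d$. We have $|\Delta d_a|\le D\sum_{z\in\Omega}|\Delta\delta_z|$. By $(B)$, there is thus an $A<\infty$ with $|\Delta d_a|\le A$ for all $a$. For $r\le D$ take $\psi^\pm=d_a$, and for $r>D$ take $\psi^\pm=0$. This shows that $AD$ is admissible.
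\end{proof}

The number just found depends on the graph. The following lemma removes this dependence, and it is the central step of the paper.

\begin{lemma}\label{halve} (Improvement of barriers)
If $B\ge200N$ is admissible, then so is $B/2$.
\end{lemma}
\begin{proof}
Let $a\ge0$ and $r>0$ with $Kr^2\le N$ be given. Set
$$f:=d_a,\qquad s:=r/8,\qquad\lambda:=B/s^2 .$$
Then $Ks^2\le N$ and $\lambda\ge4K$. We have to find barriers of type $(a,8s,A)$ with $A:=B/(16s)$.

Since $B$ is admissible, there is a function $\chi$ with
$$(f-s)_+\le\chi\le f,\qquad\Delta\chi\le B/s .$$
There is also a pair of barriers of type $(a+3s,s,\lambda s)$. Proposition~\ref{absorb} then yields a function $u$ which satisfies \eqref{bochner} and
$$(f-7s)_+\le u\le(f-3s)_+,\qquad\Gamma(u)\le2 .$$
Define
$$h:=\frac{s}{64}\big(2-\Gamma(u)\big),\qquad\mbox{so that}\quad0\le h\le\frac s{32}.$$
By \eqref{bochner} and $B\ge200N$ we have on $\Omega$
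\begin{equation}\label{corrector}
|\Delta u|+\Delta h\le|\Delta u|-\frac{s}{32N}(\Delta u)^2+\frac{B}{64s}\le\frac{8N}{s}+\frac B{64s}\le A .
\end{equation}
We claim that the required barriers are
$$\psi^-:=(u-h)_+,\qquad\psi^+:=u+\min\Big\{h,\frac{\chi}{32}\Big\}.$$

Clearly, $(f-8s)_+\le\psi^-\le u\le\psi^+$. Where $f\le3s$ we have $u=0$ and so $\psi^+\le\chi\le f$. Where $f>3s$ we have $\psi^+\le f-3s+h\le f$. It remains to estimate the Laplacians at a vertex $x$.

If $\psi^-(x)=0$, then $\Delta\psi^-(x)\ge0$. Otherwise $x\in\Omega$, and Lemma~\ref{touch} and \eqref{corrector} give $\Delta\psi^-(x)\ge\Delta(u-h)(x)\ge-A$. For $\psi^+$ we distinguish two cases.

\smallskip

\textit{Case 1: $h(x)<\chi(x)/32$.} Then $\chi(x)>0$, so $x\in\Omega$. We have $\psi^+\le u+h$ with equality at $x$. Hence $\Delta\psi^+(x)\le A$ by \eqref{corrector}.

\smallskip

\textit{Case 2: $h(x)\ge\chi(x)/32$.} Then $\chi(x)\le s$. Thus $f(x)\le2s$ and $u(x)=0$. For every $y\in V$,
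$$u(y)\le(f(y)-3s)_+\le(\nabla_{xy}f-s)_+\le\frac{(\nabla_{xy}f)^2}{4s}.$$
Therefore $\Delta u(x)\le\Gamma(f)(x)/(2s)\le1/(2s)$. As $\psi^+\le u+\chi/32$ with equality at $x$, we conclude
$$\Delta\psi^+(x)\le\frac1{2s}+\frac B{32s}\le A .$$
This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison}]
By Lemma~\ref{start} and finitely many applications of Lemma~\ref{halve}, the number $200N$ is admissible. Suppose first that $Kr^2\le N$. Put $s:=r/4$ and $\lambda:=200N/s^2\ge4K$. Proposition~\ref{absorb} with $a=0$ gives a function $u$ with $(d-r)_+\le u\le d$, $\Gamma(u)\le2$ and
$$|\Delta u|\le2\lambda s=1600N/r .$$
If $Kr^2>N$, we apply this with the smaller number $\sqrt{N/K}$ in place of $r$.
\end{proof}

\begin{coro}\label{cutoff} (Cut-off functions)
Let $\rho$ be a radius function, $R>0$, $K\geq 0$ and $1\le N<\infty$. Assume $\CD(-K,N)$ on $\{\rho<2R\}$. Then there is $\chi:V\to[0,1]$ with $\chi=1$ on $\{\rho\le R\}$, $\chi=0$ on $\{\rho\ge2R\}$ and
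$$\Gamma(\chi)\le\frac{32}{R^2},\qquad|\Delta\chi|\le13000\Big(\frac{\sqrt{NK}}R+\frac N{R^2}\Big).$$
\end{coro}
\begin{proof}
Apply Theorem~\ref{comparison} to $d=(2R-\rho)_+$ and $r=R/2$, and put $v:=2u/R$. Then $v\ge1$ on $\{\rho\le R\}$, $v=0$ on $\{\rho\ge2R\}$, and
$$\Gamma(v)\le\frac8{R^2},\qquad|\Delta v|\le6400\Big(\frac{\sqrt{NK}}R+\frac N{R^2}\Big).$$
Let $\chi:=H(v)$ with $H(t):=1-(1-t)_+^2$. For $t,t'\ge0$ we have $0\le H'(t)\le2$ and
$$|H(t')-H(t)-H'(t)(t'-t)|\le(t'-t)^2.$$
Hence $\Gamma(\chi)\le4\Gamma(v)$ and $|\Delta\chi|\le2|\Delta v|+2\Gamma(v)$.
\end{proof}

\section{Stochastic completeness and the Feller property}\label{Test}
In this section we add up the cut-off functions over dyadic scales. The resulting function is then compared with the extremal solutions of Proposition~\ref{facts}.

\begin{proof}[Proof of Theorem~\ref{test}]
(a) For $j\in\NN_0$ let $K_j:=K(2^{j+1})$, $N_j:=N(2^{j+1})$ and
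$$a_j:=2^{-j}\sqrt{N_jK_j}+4^{-j}N_j,\qquad t_j:=\min\{1,1/a_j\}.$$
On $[2^{j+1},2^{j+2}]$ the denominator in \eqref{integral} is at least $2^ja_j/4$, so this interval contributes at most $8/a_j$ to the integral. Hence $\sum1/a_j=\infty$, and thus $\sum t_j=\infty$.

Let $\chi_j$ be given by Corollary~\ref{cutoff} with $R=2^j$ and the constants $K_j$, $N_j$. Define
$$G:=\sum_{j=0}^\infty t_j(1-\chi_j).$$
At each vertex only finitely many terms are non-zero. On $\{\rho\ge2^{J+1}\}$ we have $G\ge t_0+\dots+t_J$, so $G$ is proper. By Minkowski's inequality,
$$\Gamma(G)^{1/2}\le\sum_{j}\Gamma(\chi_j)^{1/2}\le2\sqrt{32}.$$
In particular, $\Delta G$ is defined. By monotone convergence it equals $-\sum_jt_j\Delta\chi_j$.

Fix $x\in V$. At most three indices $j$ satisfy $2^{j-1}<\rho(x)<2^{j+2}$, and for these we use $t_j|\Delta\chi_j(x)|\le13000$. For any other $j$, the relation $\chi_j(y)\ne\chi_j(x)$ forces $|\nabla_{xy}\rho|\ge2^{j-1}$. So for these indices
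$$|\Delta\chi_j(x)|\le4^{1-j}\sum_yq(x,y)(\nabla_{xy}\rho)^2\le8\cdot4^{-j}.$$
Thus $\Delta G$ is bounded, and a small positive multiple $F$ of $G$ has the asserted properties.

\smallskip

(b) Let $w=w_1$ be as in Proposition~\ref{facts}~(a) and let $\eps>0$. As $w$ is bounded and $F$ is proper, $w-\eps F$ attains its maximum at some $x$. There,
$$w(x)=\Delta w(x)\le\eps\Delta F(x)\le\eps .$$
Hence $w\le\eps+\eps F$ on $V$. Letting $\eps\to0$ gives $w=0$.

\smallskip

(c) The function $l:=1/(4+F)$ belongs to $C_0(V)$ and satisfies $0<l\le1/4$. From
$$\nabla_{xy}l=-l(x)^2\,\nabla_{xy}F+l(x)^2\,l(y)\,(\nabla_{xy}F)^2$$
we obtain $\Delta l\le\frac32l^2\le\frac12l$. Fix $o\in V$ and let $g:=(L+1)^{-1}\delta_o$. Since $(1-\Delta)l\ge l/2$, Proposition~\ref{facts}~(b) gives $g\le2l/l(o)$. So $g\in C_0(V)$. From $g\ge0$ and $(1-\Delta)g(o)=1$ we see that $g(o)>0$. Finally,
$$0\le g(o)\,e^{-tL}\delta_o\le e^{-tL}g=e^t\int_t^\infty e^{-s}e^{-sL}\delta_o\,ds\le e^tg .$$
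Hence $e^{-tL}\delta_o\in C_0(V)$ for all $o\in V$ and $t\ge0$.
\end{proof}

\section{The case of infinite dimension}\label{Infinite}
In this section we prove Theorem~\ref{infinite}, whose assumptions are in force throughout. As in \cite{Bak,HL}, stochastic completeness will follow from a gradient estimate. The difficulty is that a function $u$ of finite energy only has $\Gamma(u)\in\ell^1(V,m)$, and without a lower bound on $m$ this space need not be contained in $\ell^2(V,m)$. We therefore work with finitely supported approximate solutions and a bounded test function.

With a radius function $\rho$ we set
\begin{equation}\label{eta}
\eta_j:=\min\{1,(2-\rho/j)_+\},\qquad j\in\NN .
\end{equation}
These functions lie in $C_c(V)$, increase to $1$ and satisfy $\Gamma(\eta_j)\le j^{-2}$. The next lemma is the familiar essential selfadjointness on complete graphs (compare \cite{HKMW}). We include the argument to cover graphs which are not locally finite.

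\begin{lemma}\label{dense}
For $\lambda>0$ the space $(L+\lambda)C_c(V)$ is dense in $\ell^2(V,m)$.
\end{lemma}
\begin{proof}
Let $v$ be orthogonal to this space. By Proposition~\ref{facts}~(c), $\Delta v=\lambda v$. For $\eta=\eta_j$ we multiply by $\eta^2vm$, sum and symmetrize. This gives
\begin{align*}
\lambda\|\eta v\|^2&=\frac12\sum_{x,y}b(x,y)\Big(v(x)v(y)(\nabla_{xy}\eta)^2-\big(\nabla_{xy}(\eta v)\big)^2\Big)\\
&\le\sum_x v(x)^2\,\Gamma(\eta)(x)\,m(x)\le j^{-2}\|v\|^2 .
\end{align*}
Letting $j\to\infty$ we find $v=0$.
\end{proof}

\begin{prop}\label{gradient} (Gradient estimate)
Let $\lambda>0$ with $\lambda\ge4K$. Let $\eta\in C_c(V)$ and $M>0$ satisfy $2\Gamma(\eta)\le M$. Then $u:=\lambda(L+\lambda)^{-1}\eta$ satisfies $\Gamma(u)\le M$.
\end{prop}
\begin{proof}
For $\ph\in C_c(V)$ set
$$e:=\lambda(\ph-\eta)-\Delta\ph,\qquad w:=\Gamma(\ph),\qquad\widetilde w:=\max\{w,M\},\qquad p:=1-M/\widetilde w .$$
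The functions $e$ and $w$ are bounded, and $0\le p\le1$. By Lemma~\ref{automatic}, $p$ is finitely supported. So all sums below converge absolutely.

The difference $\nabla_{xy}p=M\nabla_{xy}\widetilde w/(\widetilde w(x)\widetilde w(y))$ is zero or has the sign of $\nabla_{xy}w$. It satisfies $w(x)|\nabla_{xy}p|\le|\nabla_{xy}w|$. Therefore
$$\Gamma(p,\ph)^2\le w\,\Gamma(p)\le\Gamma(p,w),$$
and summation gives
\begin{equation}\label{absorbed}
\|\Gamma(p,\ph)\|^2\le Q(p,w).
\end{equation}

The curvature condition and $2\Gamma(\ph,\eta)\le w+M/2$ yield
$$\Delta w\ge-2Kw+2\lambda\Gamma(\ph,\ph-\eta)-2\Gamma(\ph,e)\ge\frac\lambda2(w-M)-2\Gamma(\ph,e).$$
We multiply by $pm$ and sum over $V$. By symmetry of $b$ we have $\sum p\,(\Delta w)\,m=-Q(p,w)$ and
\begin{align*}
\sum p\,\Gamma(\ph,e)\,m&=-\frac12\sum_{x,y}b(x,y)\,e(x)\big(p(x)+p(y)\big)\nabla_{xy}\ph\\
&=-\sum e\,\big(p\,\Delta\ph+\Gamma(p,\ph)\big)\,m .
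\end{align*}
Together with \eqref{absorbed} this gives
\begin{equation}\label{defect}
\begin{split}
\frac\lambda2\sum\frac{(w-M)_+^2}{\widetilde w}\,m&\le2\|e\|\,\|\Delta\ph\|+2\|e\|\,Q(p,w)^{1/2}-Q(p,w)\\
&\le2\|e\|\,\|\Delta\ph\|+\|e\|^2 .
\end{split}
\end{equation}

By Lemma~\ref{dense} there are $\ph_k\in C_c(V)$ such that $e_k:=(L+\lambda)\ph_k-\lambda\eta$ tends to $0$ in $\ell^2(V,m)$. Then $\ph_k\to u$ in $\ell^2(V,m)$, and $\|\Delta\ph_k\|$ stays bounded. So \eqref{defect} shows that $\limsup_k\Gamma(\ph_k)(x)\le M$ for every $x$. Fatou's lemma gives $\Gamma(u)\le M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
Let $\lambda:=4K+1$. The functions $u_j:=\lambda(L+\lambda)^{-1}\eta_j$ increase to $1-w_\lambda$, and $\Gamma(u_j)\le2/j^2$ by Proposition~\ref{gradient}. By Fatou's lemma, $\Gamma(w_\lambda)=0$. Hence $\lambda w_\lambda=\Delta w_\lambda=0$, and the statement follows from Proposition~\ref{facts}~(a).
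\end{proof}

\section{Two counterexamples}\label{Examples}
We begin with the integral condition. The examples are biased walks on the half line, run at the largest speed which Lemma~\ref{identity} permits.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $V=\NN_0$. Define $\rho(0):=0$ and
$$\ell_j:=K(\rho(j))^{-1/2},\qquad\rho(j+1):=\rho(j)+\ell_j\qquad(j\ge0),$$
and put $\ell_{-1}:=\ell_0$. The sequence $(\ell_j)$ is non-increasing. If $\rho$ were bounded, then $(\ell_j)$ would be bounded away from zero, which is absurd. So $\rho$ is proper. Moreover,
$$\ell_{j+1}^2\le\ell_j\ell_{j+1}\le\int_{\rho(j)}^{\rho(j+1)}K(r)^{-1/2}dr,$$
and thus $\sum\ell_j^2<\infty$.

For $\theta>0$ let the edges be the pairs $\{j,j+1\}$, with weights $b(j,j+1):=\theta^j$. Choose $m$ such that $\Deg(j)=\ell_{j-1}^{-2}$. Then $\Gamma(\rho)\le1$. At $j$ and its neighbors we have $\Deg\le\ell_j^{-2}=K(\rho(j))$. So $\CD(-K(\rho(j)),2)$ holds at $j$ by Lemma~\ref{identity}. With the notation $v'(j):=v(j+1)-v(j)$, the equation $\Delta v(j)=v(j)$ for $j\ge1$ reads
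\begin{equation}\label{recursion}
\theta v'(j)-v'(j-1)=(1+\theta)\,\ell_{j-1}^2\,v(j).
\end{equation}

\textit{The first graph: $\theta=2$.} Define $v$ by $v(0)=1$, $v'(0)=\ell_0^2$ and \eqref{recursion}. Then $\Delta v=v$ on $V$, and $v$ is increasing. The numbers $\gamma_j:=v'(j)/v(j)$ satisfy $\gamma_j\le\frac12\gamma_{j-1}+\frac32\ell_{j-1}^2$ and are therefore summable. Hence $v\le\prod_j(1+\gamma_j)$ is bounded. By Proposition~\ref{facts}~(a) the graph is not stochastically complete.

\smallskip

\textit{The second graph: $\theta=1/2$.} The function $g:=(L+1)^{-1}\delta_0$ is strictly positive and satisfies \eqref{recursion}. Assume the Feller property. Then $g\in C_0(V)$ by dominated convergence. Summing \eqref{recursion} over $j>i$ gives
$$g(i)=\frac12g(i+1)+\frac32\sum_{j>i}\ell_{j-1}^2\,g(j).$$
Choose $J$ with $\sum_{j\ge J}\ell_j^2<1/3$. Taking the supremum over $i\ge J$ shows that $g(i)=0$ for these $i$. This is a contradiction.
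\end{proof}

The last example is a random walk on $\Z$ with steps $\pm1$ and $\pm2$, whose speed grows exponentially in one direction. The acceleration creates strictly positive curvature. This leaves room for a small drift in the same direction.

\begin{proof}[Proof of Theorem~\ref{incomplete}]
Let $\nu$ be the probability measure on $\Z$ with $\nu(\pm1)=9/20$ and $\nu(\pm2)=1/20$. For $\eps,\beta\ge0$ define a weighted graph over $\Z$ by
$$b(j,k):=\nu(k-j)e^{\beta(j+k)},\qquad m(j):=e^{(2\beta-\eps)j}.$$
Then $q(j,j+z)=e^{\eps j}e^{\beta z}\nu(z)$. A translation of $\Z$ multiplies $q$ by a constant, and this does not affect $\CD(0,N)$. So it suffices to check this condition at $0$. As constants may be subtracted, we regard $\Gamma_2(\cdot)(0)$ as a quadratic form on the space $X$ of functions on $\{-4,\dots,4\}$ which vanish at $0$. If this form is positive definite, then $\CD(0,N)$ holds for some $N<\infty$.

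\smallskip

\textit{Step 1: Expansion in $\eps$ for $\beta=0$.} Let $Y,Y'$ be independent with law $\nu$, and let $S:=Y+Y'$. By Lemma~\ref{identity}, $4\Gamma_2(f)(0)$ equals
$$P_\eps(f):=\E\Big[e^{\eps Y}\Big(\big(f(S)-2f(Y)\big)^2-f(Y)^2\Big)\Big]-\E\big[f(Y)^2\big]+2\big(\E f(Y)\big)^2 .$$
Expanding the squares shows
$$P_0(f)=\E\Big[\big(f(S)-f(Y)-f(Y')\big)^2\Big].$$
So $P_0\ge0$, and its kernel is spanned by $\iota(z):=z$. We write $P_\eps(\cdot,\cdot)$ for the associated bilinear form. Using $\E Y=0$ and $\E Y^2=1.3$ we find
\begin{align*}
P_\eps(\iota)&=\E Y^2\cdot\big(\E e^{\eps Y}-1\big)=0.845\,\eps^2+O(\eps^4),\\
P_\eps(\iota,g)&=\eps\,\Lambda(g)+O(\eps^2)\qquad(g\in X),
\end{align*}
where
\begin{align*}
\Lambda(g)&:=\E\big[Y(Y'-Y)\big(g(S)-2g(Y)\big)-Y^2g(Y)\big]\\
&\phantom{:}=\E\big[Y^2g(Y)-\tfrac12(Y-Y')^2g(S)\big].
\end{align*}

\textit{Step 2: An estimate for $\Lambda$.} We claim that
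\begin{equation}\label{lambda}
\Lambda(g)^2\le0.79\,P_0(g)\qquad\mbox{for all }g\in X .
\end{equation}
Both $\Lambda$ and $P_0$ are invariant under the reflection $z\mapsto-z$. Hence $\Lambda$ vanishes on odd functions, and odd and even functions are orthogonal with respect to $P_0$. So we may assume that $g$ is even. Write $g_i:=g(i)$ and put $\xi:=g_1-g_2/4$ and $\zeta:=g_3-g_1-g_2$. Then, with all decimals exact,
\begin{align*}
P_0(g)&=0.405\big((g_2-2g_1)^2+4g_1^2\big)+0.09\big(\zeta^2+g_2^2\big)+0.005\big((g_4-2g_2)^2+4g_2^2\big)\\
&\ge3.24\,\xi^2+0.3125\,g_2^2+0.09\,\zeta^2,\\
\Lambda(g)&=0.9\,g_1+0.4\,g_2-0.045\,(g_3+9g_1)=0.45\,\xi+0.4675\,g_2-0.045\,\zeta .
\end{align*}
Now \eqref{lambda} follows from the Cauchy--Schwarz inequality, because
$$\frac{0.45^2}{3.24}+\frac{0.4675^2}{0.3125}+\frac{0.045^2}{0.09}=0.0625+0.69938+0.0225<0.79 .$$

\textit{Step 3: Choice of $\eps$ and $\beta$.} Fix a complement $X'$ of $\R\iota$ in $X$. On the finite dimensional space $X'$, the expression $|g|:=P_0(g)^{1/2}$ is a norm. For $t\in\R$ and $g\in X'$, Step 1 gives
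$$P_\eps\Big(\frac t\eps\,\iota+g\Big)=0.845\,t^2+2t\Lambda(g)+|g|^2+O(\eps)\big(t^2+|g|^2\big),$$
uniformly in $t$ and $g$. By \eqref{lambda} and $0.79<0.845$, the sum of the first three terms is positive definite in $(t,g)$. Hence we can fix $\eps>0$ such that $P_\eps$ is positive definite. The coefficients of $\Gamma_2(\cdot)(0)$ depend continuously on $\beta$. So we can fix $\beta\in(0,\eps]$ for which this form is still positive definite.

\smallskip

\textit{Step 4: Loss of heat.} Let $v(j):=1-e^{-\beta j}$ and $\alpha:=\E e^{\beta Y}-1>0$. Then
$$\Delta v(j)=e^{(\eps-\beta)j}\sum_z\nu(z)\big(e^{\beta z}-1\big)=\alpha\,e^{(\eps-\beta)j}.$$
The function $l:=v_+$ is nontrivial and satisfies $0\le l\le1$. For $j>0$ we have $\Delta l(j)\ge\Delta v(j)\ge\alpha\ge\alpha l(j)$. For $j\le0$ we have $\Delta l(j)\ge0=\alpha l(j)$. By Proposition~\ref{facts}~(a), the graph is not stochastically complete.
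\end{proof}

\end{document}
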